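\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eT}{\langle\epsilon\rangle_T}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\allowdisplaybreaks

\begin{document}

\title[The two-sided Kolmogorov law with noise at the boundary]{The two-sided Kolmogorov law for three-dimensional shear flow with noise at a permeable boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
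We study the 3D Navier--Stokes equations, with no body force, in a channel whose boundary velocity is an Ornstein--Uhlenbeck process in $\R^3$. The noise has a wall-normal component, which may have mean zero, and it does not depend on the viscosity. For an open dense set of noise parameters we prove that \emph{every} martingale solution obeys both halves of the Kolmogorov dissipation law, $c\,U^3/h\le\varepsilon\le 6\,U^3/h$, almost surely and in all moments, uniformly at large Reynolds number. No stability or regularity is assumed. For isotropic noise we prove anomalous dissipation on every finite time interval, and the long-time law unless the bulk velocity diverges. For Wiener noise the mean dissipation rate grows like $T^{3/2}$. The lower bound extends to boundary data that vary in space, and to generic smooth data on a ball.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A real wall never imposes exactly the velocity it is meant to impose, and it is natural to model the error by noise. Fan, Jolly and Pakzad \cite{FJP} asked how such noise affects the rate at which a turbulent shear flow dissipates energy, and bounded the first two moments of this rate from above. An upper bound is only half of Kolmogorov's law, and it is the half that laminar flows also satisfy. Here we show that noise at the boundary can supply the other half, for all solutions at once.

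In the box $D=(0,L)^2\times(0,h)$ we consider
\begin{equation}\label{NSE}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\qquad \nabla\cdot u=0,
\end{equation}
with $u$ and $p$ periodic in $x_1,x_2$, and
\begin{equation}\label{BC}
u|_{x_3=0}=X_t=(Y_t,V_t),\qquad u|_{x_3=h}=(0,V_t).
\end{equation}
The random process $X$ has a tangential part $Y_t\in\R^2$ and a normal part $V_t\in\R$. Incompressibility forces the normal velocity to be the same on both walls. The model of \cite{FJP} is the case $V\equiv0$ with $Y$ parallel to $e_1$. When $V\not\equiv0$, fluid is blown and sucked through the walls.

Kolmogorov's law, also called the zeroth law of turbulence, rests on the idea that eddies of size $h$ and speed $U$ lose their energy in a time of order $h/U$, however small $\nu$ is. For the time-averaged dissipation rate $\varepsilon$ per unit volume it predicts
\begin{equation}\label{law}
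c\,\frac{U^3}{h}\ \le\ \varepsilon\ \le\ C\,\frac{U^3}{h}\qquad\text{as}\quad \Rey=\frac{Uh}{\nu}\to\infty .
\end{equation}

The upper bound is well understood. Following the variational theory surveyed in \cite{H72}, Doering and Constantin \cite{DC92} derived it for plane Couette flow. Wang \cite{W97} extended it to general tangential data, and \cite{FJP,FPTT} to random tangential data.

Much less is known about the lower bound. Constructions such as \cite{BDL} exhibit particular dissipating solutions by means of a designed body force. With a white-in-time body force, the dissipation is fixed by It\^o's formula provided that the energy balance holds \cite{CP}. In convection, F\"oldes and Park \cite{FP} recently obtained a power-law lower bound on the heat flux from noise in the bulk.

The work closest to ours concerns permeable walls. Doering, Spiegel and Worthing \cite{DSW} studied \eqref{NSE}--\eqref{BC} with constant $X$; see also \cite{GDS,LWD}. They showed that the dissipation of the laminar flow stays positive as $\nu\to0$, and they proved an upper bound for all solutions. When $|V|/|Y|$ exceeds a threshold the laminar flow is globally stable, and \eqref{law} follows. For a range of smaller ratios it is linearly unstable, and then it need not describe other solutions. On a finite time interval, the dissipation near an outflow boundary has been analysed by comparison with a given regular Euler flow, by Temam and Wang \cite{TW} and, for weak solutions, by Yang, Martinez, Mazzucato and Vasseur \cite{YMMV}. Outside the globally stable regime, we know of no viscosity-independent lower bound on the long-time dissipation that holds for all solutions of the unforced equations.

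We prove such a bound, and with it \eqref{law}, whenever $\E[V_tY_t]\ne0$. The reason is simple, and it is insensitive to what the fluid does in the bulk. The boundary data prescribe how much horizontal momentum is carried across the walls. Pressure exerts no horizontal force on a flat wall, so viscous stress must remove any mean surplus. A wall stress of order one, in turn, costs dissipation of order one within a distance $\nu/U$ of the wall. Estimates in a layer of this width go back to Kato \cite{K84}, and Seis \cite{S15} used the averaged momentum equation near the wall to obtain upper bounds. We use it in the opposite direction.

When $\E[V_tY_t]=0$ there is no mean surplus, and randomness takes over: without wall stress, the momentum of the fluid would perform a random walk. Our upper bound adapts the random boundary layer of \cite{FJP}. The lower bounds are the main contribution.

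\subsection*{Organization of this paper}
Section 2 fixes the notation and the class of solutions, and Section 3 states the results. Sections 4 and 5 contain the almost sure upper and lower bounds. Section 6 treats isotropic and Wiener noise, and Section 7 treats data that vary along the wall. Section 8 describes what remains open. The Appendix recalls how solutions are constructed.

\section{Definitions and Notations}

Let $W$ be a standard Brownian motion in $\R^3$, and fix $\theta>0$, $m\in\R^3$ and a $3\times3$ matrix $\Sigma$. Except in Theorem \ref{T:wiener}, $X$ is the stationary \emph{Ornstein--Uhlenbeck (OU) process}
\begin{equation}\label{OU}
dX_t=\theta(m-X_t)\,dt+\Sigma\,dW_t,\qquad X_t\sim\mathcal N\Big(m,\frac{\Sigma\Sigma^\top}{2\theta}\Big).
\end{equation}
Its generator is $\cL=\theta(m-\xi)\cdot\nabla_\xi+\frac12\operatorname{tr}(\Sigma\Sigma^\top\nabla_\xi^2)$. We set
\[
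\sigma^2=\operatorname{tr}\Sigma\Sigma^\top,\qquad U^2=\E|X_t|^2=|m|^2+\frac{\sigma^2}{2\theta},\qquad \tau=\E[V_tY_t]\in\R^2,\qquad \beta=\frac{|\tau|}{U^2}\le\frac12 .
\]
We use the following standard facts.

\begin{prop}\label{P:OU}
\begin{enumerate}
\item[(i)] If $f$ is continuous with polynomial growth, then $\frac1T\int_0^Tf(X_t)\,dt\to\E f(X_0)$ almost surely and in $L^p$ for all $p<\infty$. Also $|X_T|/T\to0$ almost surely.
\item[(ii)] Every constant path with value in $m+\operatorname{ran}\Sigma$ lies in the support of the law of $X$ on $C([0,T];\R^3)$.
\item[(iii)] Every Gaussian vector $G$, centered or not, satisfies $\E|G|^4\le3(\E|G|^2)^2$.
\end{enumerate}
\end{prop}

Norms are taken per unit wall area: $\|f\|^2=L^{-2}\int_D|f|^2$, with inner product $(\cdot,\cdot)$. For a function of $x_3$ alone this is the norm of $L^2(0,h)$. The letters $c,C$ denote absolute positive constants.

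An overline denotes the average in $x_1,x_2$. Since $\nabla\cdot u=0$, the average of $u_3$ is $V_t$ at every height. We write
\[
u=(\bar u,V_t)+w,\qquad \bar u=\overline{(u_1,u_2)},\qquad R=\overline{w_3\,(w_1,w_2)} .
\]
The fluctuation $w$ vanishes on both walls, and $\|\nabla u\|^2=\|\partial_3\bar u\|^2+\|\nabla w\|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Rbound}
|R(x_3)|\le\frac12\,\overline{|w|^2}(x_3)\le\frac{x_3}{2}\int_0^{x_3}\overline{|\partial_3w|^2},
\end{equation}
and likewise at the top wall. Since $\sup_{x_3}\overline{|w|^2}\le2\|w\|\|\nabla w\|$, we also have
\begin{equation}\label{RL2}
\|R\|^2\le\tfrac12\|w\|^3\|\nabla w\| .
\end{equation}

\subsection*{Stochastic Background Flow}
As in \cite{FJP}, we lift the boundary data into a layer that becomes thinner when the wall velocity is large. Fix $A\ge\max\{|m|,\nu/h\}$. For $\xi=(y,v)\in\R^2\times\R$ let
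\[
\alpha(\xi)=\sqrt{A^2+|\xi|^2},\qquad \zeta(s)=(1-s)_+^3,\qquad B(x_3,\xi)=y\,\zeta\big(x_3\,\alpha(\xi)/\nu\big).
\]
The background flow and its thickness are
\[
b_t(x_3)=B(x_3,X_t),\qquad \delta_t=\nu/\alpha(X_t)\le h .
\]
Thus $b_t(0)=Y_t$, and $b_t=0$ for $x_3\ge\delta_t$. The function $B$ is $C^2$ in $\xi$. From $|y|\le\alpha$, $|\nabla\alpha|\le1$ and $|\nabla^2\alpha|\le C/\alpha$ we get
\begin{equation}\label{Bder}
|\nabla_\xi B|\le C,\qquad |\nabla_\xi^2B|\le C/\alpha ,
\end{equation}
and both derivatives vanish for $x_3\ge\nu/\alpha$.

\subsection*{Martingale solutions}
\begin{definition}\label{D:sol}
A \emph{martingale solution} of \eqref{NSE}--\eqref{BC} consists of a stochastic basis $(\Omega,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, an $(\mathcal F_t)$-Brownian motion $W$, an adapted solution $X$ of \eqref{OU}, and a progressively measurable $u$ such that, almost surely:
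\begin{enumerate}
\item[(a)] $u$ is weakly continuous in $L^2$, belongs to $L^2_{\rm loc}([0,\infty);H^1)$, is periodic and divergence free, and has the traces \eqref{BC} for a.e.\ $t$;
\item[(b)] for all $t$ and all periodic divergence-free $\varphi\in H^1$ vanishing on the walls,
\begin{equation}\label{weak}
(u(t),\varphi)-(u(0),\varphi)=\int_0^t\big[(u\otimes u,\nabla\varphi)-\nu(\nabla u,\nabla\varphi)\big]\,ds ;
\end{equation}
\item[(c)] for all $t$,
\begin{equation}\label{EI}
\frac12\|w(t)\|^2+\nu\int_0^t\|\nabla w\|^2\,ds\le\frac12\|w(0)\|^2-\int_0^t(R,\partial_3\bar u)\,ds .
\end{equation}
\end{enumerate}
\end{definition}

Condition (c) is the Leray--Hopf energy inequality with the contribution of the mean flow removed. That contribution is always an equality, see \eqref{ito}, and smooth solutions satisfy (c) with equality. Solutions exist for initial data of finite energy (see the Appendix). We do not assume that they are unique.

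Taking $\varphi=(\psi(x_3),0)$ in \eqref{weak} gives the mean momentum equation
\begin{equation}\label{mean}
(\bar u(t),\psi)-(\bar u(0),\psi)=\int_0^t(J,\partial_3\psi)\,ds,\qquad J=V\bar u+R-\nu\partial_3\bar u,
\end{equation}
for all $\psi\in H^1_0(0,h;\R^2)$. By \eqref{RL2}, $J\in L^2_{\rm loc}([0,\infty);L^2(0,h))$.

\subsection*{Energy dissipation rate}
The dissipation rate per unit volume, averaged over $[0,T]$, is
\[
\eT=\frac{1}{hT}\int_0^T\nu\|\nabla u\|^2\,dt .
\]

\section{Statement of the Results}

\begin{thm}\label{T:main}
There is an absolute constant $c_0>0$ with the following property. If $\Rey=Uh/\nu\ge2$ and $\nu\theta\le c_0U^2$, then every martingale solution satisfies, almost surely,
\begin{equation}\label{main}
\frac{\beta^2}{6}\,\frac{U^3}{h}\ \le\ \liminf_{T\to\infty}\eT\ \le\ \limsup_{T\to\infty}\eT\ \le\ 6\,\frac{U^3}{h}.
\end{equation}
The lower bound holds even if only the dissipation within distance $\nu/U$ of the walls is counted. If $1\le p<\infty$ and $\E\|u(0)\|^{2p}<\infty$, then \eqref{main} also holds with $(\E\eT^p)^{1/p}$ in place of $\eT$.
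\end{thm}

For fixed noise, both hypotheses hold for all small $\nu$. Since $\tau$ is a nonzero polynomial in $(m,\Sigma)$, we have $\beta>0$ on an open dense set of parameters. For example, let $z_t$ be a centered scalar OU process and
\[
X_t=m_1e_1+z_t\,(\cos\phi,0,\sin\phi).
\]
The angle $\phi=0$ gives the model of \cite{FJP}. For every $0<\phi<\pi/2$, and however weak the noise, \eqref{law} holds for all solutions, although the mean flow through the walls is zero.

\begin{re}\label{R:sharp}
The proof gives more. If $a=\max\{(\E V_t^2)^{1/2},|\tau|^{1/2}\}$ satisfies $ah\ge2\nu$, the lower bound can be replaced by $|\tau|^2/(6ah)$. For the constant data of \cite{DSW} this is
\[
\frac{1}{6h}\min\big\{|V||Y|^2,\ |V|^{3/2}|Y|^{3/2}\big\},
\]
at every angle of injection. The laminar value tends to $|V||Y|^2/(2h)$.
\end{re}

\begin{re}\label{R:nec}
Both components of $X$ are needed. If $Y\equiv0$, then $u=V_te_3$ does not dissipate. If $V\equiv0$, the parallel solutions ($w=0$) have a mean dissipation rate of at most $CU^2\sqrt{\nu\theta}/h$ for small $\nu$. Indeed, Terms II and III of Section 4 then vanish, and the same computation can be made with the constant thickness $\sqrt{\nu/\theta}$.
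\end{re}

The most natural case with $\tau=0$ is isotropic noise around a tangential mean velocity. It is covered by the next theorem.

\begin{thm}\label{T:iso}
\begin{enumerate}
\item[(i)] Suppose that $\operatorname{Var}V_t>0$ and $\E|Y_t|^2>0$. For all $T>0$ and $K_0>0$ there are $\varepsilon_0>0$ and $\nu_0>0$ such that
\[
\E\eT\ge\varepsilon_0
\]
for every $\nu<\nu_0$ and every martingale solution with $\|u(0)-V_0e_3\|\le K_0$.
\item[(ii)] Assume the hypotheses of Theorem \ref{T:main}, $\tau=0$ and $\E\|u(0)\|^2<\infty$. For a unit vector $e\in\R^2$ let
\[
\varsigma^2=\E(V_t\,Y_t\cdot e)^2,\qquad \Lambda=\limsup_{T\to\infty}\frac1T\int_0^T\E\Big|\frac1h\int_0^h\bar u\cdot e\,dx_3\Big|\,dt .
\]
Then
\[
\liminf_{T\to\infty}\E\eT\ \ge\ \frac{c}{Uh}\Big(\frac{\varsigma^2}{\varsigma+\theta h(U+\Lambda)}\Big)^2 .
\]
\end{enumerate}
\end{thm}

One can choose $e$ with $\varsigma>0$ unless $V\equiv0$ or $Y\equiv0$. So, apart from the two cases in Remark \ref{R:nec}, the long-time mean dissipation can vanish with $\nu$ only if $\tau=0$ and the bulk velocity $\Lambda$ tends to infinity.

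A possible over-dissipation under Wiener noise was pointed out in \cite{FJP}. With a normal component it does occur, at the rate that \eqref{law} predicts for $U=\sigma\sqrt T$.

\begin{thm}\label{T:wiener}
Let $X=\Sigma W$ with $V\not\equiv0$ and $Y\not\equiv0$. Then $\E|\int_0^TV_tY_t\,dt|=\kappa T^2$ for some $\kappa>0$. For every $\nu>0$, every martingale solution with $\E\|u(0)\|^2<\infty$ satisfies
\[
\frac{\kappa^2}{6\sigma h}\ \le\ \liminf_{T\to\infty}\frac{\E\eT}{T^{3/2}}\ \le\ \limsup_{T\to\infty}\frac{\E\eT}{T^{3/2}}\ \le\ \frac{3\sigma^3}{2h}.
\]
\end{thm}

The lower bound does not depend on the data being uniform along the wall, or on the walls being flat. Let $\cO$ be either
\begin{itemize}
\item the periodic channel $D$, with $K$ a constant horizontal unit vector; or
\item a bounded $C^2$ domain of revolution, with $K$ a generator of its rotations, scaled so that $|K|\le1$ on $\cO$.
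\end{itemize}
Write $n$ for the outer normal and $[f]=|\partial\cO|^{-1}\int_{\partial\cO}f$. By a \emph{weak solution} with boundary data $g$ we mean a field satisfying (a) and (b) of Definition \ref{D:sol} on $\cO$, with trace $g$. No energy inequality is required.

\begin{thm}\label{T:general}
Suppose that
\[
G^2=\limsup_{T\to\infty}\frac1T\int_0^T\big[|g|^2\big]\,dt<\infty,\qquad 
\tau_K=\lim_{T\to\infty}\frac1T\int_0^T\big[(g\cdot n)(g\cdot K)\big]\,dt\neq0 .
\]
There is $\nu_0=\nu_0(\cO,G,\tau_K)>0$ such that, for $\nu<\nu_0$, every weak solution satisfies
\[
\liminf_{T\to\infty}\frac1T\int_0^T\frac{\nu}{|\partial\cO|}\int_\cO|\nabla u|^2\,dx\,dt\ \ge\ c\,\frac{\tau_K^2}{G}.
\]
In particular, on a ball there is an open dense set of smooth time-independent boundary velocities, among those with zero net flux, for which all weak solutions have a long-time dissipation rate bounded below as $\nu\to0$.
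\end{thm}

The theorem applies path by path to stationary ergodic random fields $g$. One example in the channel is an impermeable top wall at rest, with $g=m_1e_1+z_t\cos(2\pi x_1/L)(e_1+e_3)$ on the bottom wall.

\section{An almost sure upper bound on the energy dissipation}

In this section $\theta=0$ is allowed. Let $q=\bar u-b$, which vanishes on both walls, and let $\cE=\frac12(\|q\|^2+\|w\|^2)$.

\begin{lem}\label{L:upper}
There is a random variable $Z\ge0$ with $\E Z\le C\sigma^2\nu^2/A^3$ and with finite moments of all orders such that, almost surely, for all $T>0$,
\begin{equation}\label{upper}
\cE(T)+\frac\nu2\int_0^T\|\nabla u\|^2\,dt\ \le\ \cE(0)+Z+\frac{73}{70}\int_0^T|Y_t|^2\alpha(X_t)\,dt+C\rho\,T,
\end{equation}
where
\[
\rho=\frac{\nu\sigma^2}{A}+\frac{\nu^2\theta^2}{A}+\frac{\nu^2\sigma^4}{A^5}.
\]
\end{lem}

\begin{proof}
By \eqref{mean} and It\^o's formula for $B(x_3,X_t)$,
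\begin{equation}\label{qeq}
dq=-(\partial_3J+\cL B)\,dt-\nabla_\xi B\,\Sigma\,dW\qquad\text{in }H^{-1}(0,h).
\end{equation}
Almost surely, $q$ lies in $L^2_{\rm loc}(H^1_0)$, the drift lies in $L^2_{\rm loc}(H^{-1})$, and the noise coefficient is bounded in $L^2$. These are the hypotheses of the It\^o formula for the squared norm \cite{KR}, which gives
\begin{equation}\label{ito}
\tfrac12\,d\|q\|^2=\Big[(J,\partial_3q)-(\cL B,q)+\tfrac12\|\nabla_\xi B\,\Sigma\|^2\Big]dt+dN,\qquad dN=-(q,\nabla_\xi B\,\Sigma\,dW).
\end{equation}
Since $(q,\partial_3q)=0$ and $b=\bar u-q$,
\[
(J,\partial_3q)=V(b,\partial_3q)+(R,\partial_3\bar u)-(R,\partial_3b)-\frac\nu2\big(\|\partial_3\bar u\|^2+\|\partial_3q\|^2-\|\partial_3b\|^2\big).
\]
We add \eqref{EI} to \eqref{ito}. The terms $(R,\partial_3\bar u)$ cancel, and we obtain
\begin{equation}\label{terms}
\begin{split}
&\cE(T)+\int_0^T\Big(\nu\|\nabla w\|^2+\frac\nu2\|\partial_3\bar u\|^2+\frac\nu2\|\partial_3q\|^2\Big)dt\ \le\ \cE(0)+N_T\\
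&\quad+\int_0^T\Big(\underbrace{\tfrac\nu2\|\partial_3b\|^2}_{\rm I}+\underbrace{V(b,\partial_3q)}_{\rm II}-\underbrace{(R,\partial_3b)}_{\rm III}-\underbrace{(\cL B,q)}_{\rm IV}+\underbrace{\tfrac12\|\nabla_\xi B\,\Sigma\|^2}_{\rm V}\Big)dt .
\end{split}
\end{equation}
Below, $\alpha=\alpha(X_t)$ and $\delta=\nu/\alpha$.

\smallskip\noindent\textbf{Term I.} Since $\int_0^1\zeta'^2=9/5$, this term equals $\frac9{10}|Y|^2\alpha$.

\smallskip\noindent\textbf{Term II.} Since $\int_0^1\zeta^2=1/7$,
\begin{equation}\label{bnorm}
\|b\|^2=\frac{\nu|Y|^2}{7\alpha}\le\frac{\nu|Y|}{7}.
\end{equation}
Young's inequality and $|V|\le\alpha$ give
\[
|{\rm II}|\le\frac\nu4\|\partial_3q\|^2+\frac{V^2\|b\|^2}{\nu}\le\frac\nu4\|\partial_3q\|^2+\frac17|Y|^2\alpha .
\]

\smallskip\noindent\textbf{Term III.} By \eqref{Rbound}, $\int_0^1s|\zeta'(s)|\,ds=1/4$ and $|Y|\delta\le\nu$,
\[
|{\rm III}|\le\frac12\|\nabla w\|^2\int_0^\delta x_3|\partial_3b|\,dx_3=\frac{|Y|\delta}{8}\|\nabla w\|^2\le\frac\nu8\|\nabla w\|^2 .
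\]

\smallskip\noindent\textbf{Term IV.} Because $q$ vanishes at $x_3=0$,
\begin{equation}\label{qL1}
\int_0^\delta|q|\,dx_3\le\delta^{3/2}\|\partial_3q\| .
\end{equation}
By \eqref{Bder} and $|m-X|\le2\alpha$, we have $|\cL B|\le C(\theta\alpha+\sigma^2/\alpha)$. Hence
\[
|{\rm IV}|\le\frac\nu8\|\partial_3q\|^2+\frac{C\delta^3}{\nu}\Big(\theta^2\alpha^2+\frac{\sigma^4}{\alpha^2}\Big)\le\frac\nu8\|\partial_3q\|^2+C\rho .
\]

\smallskip\noindent\textbf{Term V.} By \eqref{Bder}, this term is at most $C\sigma^2\delta\le C\rho$.

\smallskip\noindent\textbf{The stochastic integral.} If $\sigma=0$ then $N=0$, and we take $Z=0$. Otherwise \eqref{Bder} and \eqref{qL1} bound the quadratic variation of the continuous local martingale $N$:
\[
[N]_T\le C\sigma^2\Big(\frac\nu A\Big)^3\int_0^T\|\partial_3q\|^2\,dt .
\]
So $\gamma[N]_T\le\frac\nu8\int_0^T\|\partial_3q\|^2dt$ for $\gamma=cA^3/(\sigma^2\nu^2)$. Let $Z=\sup_{T\ge0}(N_T-\gamma[N]_T)$. The process $\exp(2\gamma N-2\gamma^2[N])$ is a nonnegative supermartingale starting from $1$, so $\mathbb P(Z>z)\le e^{-2\gamma z}$. This gives the stated properties of $Z$, and
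\[
N_T\le Z+\frac\nu8\int_0^T\|\partial_3q\|^2\,dt .
\]

Insert these estimates in \eqref{terms}. The terms containing $\|\partial_3q\|^2$ are absorbed, and $\frac9{10}+\frac17=\frac{73}{70}$. This proves \eqref{upper}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T:main}]
Take $A=U$. By \eqref{upper},
\begin{equation}\label{upper2}
h\eT\le\frac{2(\cE(0)+Z)}{T}+\frac{73}{35}\,\frac1T\int_0^T|Y_t|^2\alpha(X_t)\,dt+C\rho .
\end{equation}
By Proposition \ref{P:OU}(i) and (iii), the time average on the right converges to
\[
\E\big[|Y|^2\alpha(X)\big]\le(\E|X|^4)^{1/2}\big(\E\alpha(X)^2\big)^{1/2}\le\sqrt6\,U^3 .
\]
Since $\sigma^2\le2\theta U^2$, we have $\rho\le(2\lambda+5\lambda^2)U^3$ with $\lambda=\nu\theta/U^2\le c_0$. As $\frac{73}{35}\sqrt6<5.2$, the almost sure bound follows if $c_0$ is small. For the moments, apply Minkowski's inequality to \eqref{upper2}, using $\cE(0)\le\|u(0)\|^2+\|b_0\|^2$ and the $L^p$ convergence in Proposition \ref{P:OU}(i).
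\end{proof}

\section{An almost sure lower bound on the energy dissipation}

Fix a velocity $a$ with $ah\ge2\nu$, and let $\ell=\nu/a\le h/2$. Define
\[
\chi(x_3)=\min\Big\{1,\ \frac{x_3}{\ell},\ \frac{h-x_3}{\ell}\Big\},\qquad M_t=\int_0^h\bar u(x_3,t)\,\chi(x_3)\,dx_3 .
\]
Thus $M$ is the horizontal momentum of the fluid, cut off near the walls. The dissipation in the two wall layers is
\[
\cD=\cD_0+\cD_h,\qquad \cD_0=\nu\int_0^\ell\overline{|\nabla u|^2}\,dx_3,\qquad \cD_h=\nu\int_{h-\ell}^h\overline{|\nabla u|^2}\,dx_3 .
\]
Note that $\frac1T\int_0^T\cD\,dt\le h\eT$.

\begin{lem}\label{L:balance}
Almost surely, for all $T>0$,
\begin{equation}\label{balance}
M_T-M_0=\int_0^T(V_tY_t+r_t)\,dt,\qquad\text{where}\quad |r|\le\Big(\frac{8(V^2+a^2)\cD}{3a}\Big)^{1/2}+\frac{\cD}{4a}.
\end{equation}
\end{lem}

\begin{proof}
Take $\psi$ in \eqref{mean} to be $\chi$ times a constant vector. This gives the identity, with
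\[
r=\frac1\ell\int_0^\ell\big[V(\bar u-Y)+R-\nu\partial_3\bar u\big]dx_3-\frac1\ell\int_{h-\ell}^h\big[V\bar u+R-\nu\partial_3\bar u\big]dx_3 .
\]
In the bottom layer $\bar u(0)=Y$. By the Cauchy--Schwarz inequality and \eqref{Rbound},
\begin{gather*}
\Big|\frac1\ell\int_0^\ell(\bar u-Y)\Big|=\Big|\int_0^\ell\Big(1-\frac{x_3}{\ell}\Big)\partial_3\bar u\Big|\le\sqrt{\frac{\cD_0}{3a}},\\
\Big|\frac\nu\ell\int_0^\ell\partial_3\bar u\Big|\le\sqrt{a\cD_0},\qquad\qquad \frac1\ell\int_0^\ell|R|\le\frac{\ell\,\cD_0}{4\nu}=\frac{\cD_0}{4a}.
\end{gather*}
The top layer, where $\bar u(h)=0$, is estimated in the same way. Therefore
\[
|r|\le\Big(\frac{|V|}{\sqrt3}+a\Big)\frac{\sqrt{\cD_0}+\sqrt{\cD_h}}{\sqrt a}+\frac{\cD}{4a}.
\]
Now use $(|V|/\sqrt3+a)^2\le\frac43(V^2+a^2)$ and $(\sqrt{\cD_0}+\sqrt{\cD_h})^2\le2\cD$.
\end{proof}

The quantity $r$ plays the role of the viscous force exerted by the walls. The next lemma shows that it cannot act without dissipation.

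\begin{lem}\label{L:cost}
Let $\Av$ denote either $\frac1T\int_0^T\cdot\;dt$ or $\frac1T\int_0^T\E[\,\cdot\,]\,dt$. If
\[
\Av V^2\le1.02\,a^2,\qquad \Av|r|\ge s,\qquad 0<s\le a^2,
\]
then $\Av\cD\ge s^2/(6a)$.
\end{lem}

\begin{proof}
By \eqref{balance} and the Cauchy--Schwarz inequality,
\[
\Av|r|\le\big(\tfrac83\cdot2.02\,a\Av\cD\big)^{1/2}+\frac{\Av\cD}{4a}.
\]
If $\Av\cD<s^2/(6a)$, the right side is less than $0.95\,s+s^2/(24a^2)<s$, a contradiction.
\end{proof}

It remains to show that the fluid cannot store the incoming momentum. For every choice of $a$, \eqref{bnorm} gives
\begin{equation}\label{storage}
|M_T|\le\sqrt h\,\|\bar u(T)\|\le\sqrt h\,\Big(\sqrt{2\cE(T)}+\sqrt{\nu|Y_T|/7}\Big).
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T:main} and Remark \ref{R:sharp}]
We may assume $\tau\ne0$. Let $a=U$, or let $a$ be as in Remark \ref{R:sharp}. In both cases $\E V^2\le a^2$ and $|\tau|\le a^2$.

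By Lemma \ref{L:upper} and Proposition \ref{P:OU}(i), $\cE(T)=O(T)$ and $|Y_T|=o(T)$ almost surely. So \eqref{storage} gives $M_T/T\to0$. Dividing \eqref{balance} by $T$, we find
\[
\frac1T\int_0^Tr_t\,dt\longrightarrow-\tau\qquad\text{almost surely.}
\]
Also $\frac1T\int_0^TV_t^2\,dt\to\E V^2$. For each $0<s<|\tau|$, Lemma \ref{L:cost} therefore applies for all large $T$. Hence
\[
\liminf_{T\to\infty}\frac1T\int_0^T\cD\,dt\ge\frac{|\tau|^2}{6a}.
\]
For $a=U$ the right side is $\beta^2U^3/6$. The bound for the moments follows from Fatou's lemma.
\end{proof}

\section{Estimation of the Mean Value for Isotropic and Wiener Noise}

In this section $\Av_T=\frac1T\int_0^T\E[\,\cdot\,]\,dt$, so that $\Av_T\cD\le h\,\E\eT$.

\subsection{Finite time intervals}
\begin{proof}[Proof of Theorem \ref{T:iso}(i)]
Take $A=a=U$. We have $|M_0|\le\sqrt h\,K_0$ and $\sqrt{2\cE(0)}\le K_0+\|b_0\|$. By \eqref{upper},
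\[
\sqrt{2\cE(T)}\le K_0+\Big(3\int_0^T|Y|^2\alpha(X)\,dt\Big)^{1/2}+\|b_0\|+\sqrt{2Z}+\sqrt{C\rho T}.
\]
The last three terms, and the last term in \eqref{storage}, tend to $0$ in $L^1(\Omega)$ as $\nu\to0$, uniformly over solutions. Since $\int_0^T|r|\,dt\ge0$, it follows from \eqref{balance} and \eqref{storage} that
\[
\E\int_0^T|r|\,dt\ge\E\,\Xi_+-o(1),\qquad 
\Xi=\Big|\int_0^TVY\,dt\Big|-\Big(3h\int_0^T|Y|^2\alpha(X)\,dt\Big)^{1/2}-2\sqrt h\,K_0 .
\]
Here $\Xi$ is a continuous functional of the path $X$, and it does not depend on $\nu$. On the constant path $\xi=(y,v)$ it equals
\[
|y|\Big(T|v|-\sqrt{3hT\alpha(\xi)}\Big)-2\sqrt h\,K_0 .
\]

By hypothesis there are $\xi^0\in m+\operatorname{ran}\Sigma$ with nonzero tangential part and $\xi^1\in\operatorname{ran}\Sigma$ with nonzero normal part. Let $\xi=\xi^0+k\xi^1$ with $k\to\infty$. Then $|y|$ stays away from zero, $|v|$ grows linearly, and $\sqrt{\alpha(\xi)}=O(\sqrt k)$. So $\Xi>0$ on some constant path, and $\E\,\Xi_+>0$ by Proposition \ref{P:OU}(ii).

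For small $\nu$, Lemma \ref{L:cost} now applies with $s=\min\{U^2,\E\,\Xi_+/(2T)\}$. This proves the claim with $\varepsilon_0=s^2/(6Uh)$.
\end{proof}

\subsection{Long times}
\begin{proof}[Proof of Theorem \ref{T:iso}(ii)]
We may assume $\varsigma>0$ and $\Lambda<\infty$. Take $A=a=U$.

\smallskip\noindent\emph{Step 1: the momentum as a controlled martingale.}
We use the usual Poisson equation for an additive functional. Let $\mu=\E Y\cdot e$, $\tilde Y=Y\cdot e-\mu$ and $\tilde V=V-m_3$. Since $\tau=0$,
\[
V\,Y\cdot e=P_1+P_2,\qquad P_1=m_3\tilde Y+\mu\tilde V,\qquad P_2=\tilde V\tilde Y-\E[\tilde V\tilde Y].
\]
These polynomials in $X$ are orthogonal under its stationary law, and $\cL P_j=-j\theta P_j$. Put
\[
\Psi=\frac{P_1}{\theta}+\frac{P_2}{2\theta},\qquad \Gamma=|\Sigma^\top\nabla\Psi|^2 .
\]
Then $\cL\Psi=-V\,Y\cdot e$. Using $\E\,\cL(\Psi^2)=0$, we get
\begin{equation}\label{Gamma}
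\E|\Psi|\le\frac{\varsigma}{\theta},\qquad \E\Gamma=-2\,\E[\Psi\cL\Psi]=\frac{2\E P_1^2+\E P_2^2}{\theta}\ge\frac{\varsigma^2}{\theta}.
\end{equation}
By \eqref{balance} and It\^o's formula, $S_t=M_t\cdot e+\Psi(X_t)$ satisfies
\begin{equation}\label{Seq}
dS=r\cdot e\,dt+\nabla\Psi(X)\cdot\Sigma\,dW .
\end{equation}

\smallskip\noindent\emph{Step 2: the size of $S$.}
The function $1-\chi$ is supported in the two wall layers, so
\[
\Big|M-\int_0^h\bar u\,dx_3\Big|\le\ell|Y|+2\ell^{3/2}\|\partial_3\bar u\| .
\]
Theorem \ref{T:main} gives $\limsup_T\Av_T\|\partial_3\bar u\|^2\le6U^3/\nu=6U^2/\ell$. Asymptotically, the average of the right side is therefore at most $(1+2\sqrt6)\ell U\le3hU$. Thus
\[
\limsup_{T\to\infty}\Av_T|S|\le Q:=\frac{\varsigma}{\theta}+h(3U+\Lambda).
\]
Moreover $\E|S_T|=O(\sqrt T)$, by \eqref{upper} and \eqref{storage}.

\smallskip\noindent\emph{Step 3: the force needed to confine $S$.}
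Let $F(z)=\sqrt{Q^2+z^2}$, so that $|F'|\le1$ and $F''=Q^2/F^3$. Apply It\^o's formula to $F(S)$, using \eqref{Seq}. The stochastic integral is a martingale, because $F'$ is bounded and $\E\Gamma<\infty$. Taking expectations,
\begin{equation}\label{confine}
\Av_T|r|\ge\frac{Q^2}{2}\Av_T\frac{\Gamma}{F(S)^3}-\frac{\E F(S_T)}{T}.
\end{equation}
By stationarity and H\"older's inequality,
\[
(\E\Gamma^{1/4})^4\le\Big(\Av_T\frac{\Gamma}{F(S)^3}\Big)\big(\Av_TF(S)\big)^3 .
\]
The vector $\Sigma^\top\nabla\Psi(X)$ is Gaussian, so $\E\Gamma^2\le3(\E\Gamma)^2$. Together with the interpolation inequality $\E\Gamma\le(\E\Gamma^{1/4})^{4/7}(\E\Gamma^2)^{3/7}$, this gives $(\E\Gamma^{1/4})^4\ge\E\Gamma/27$. By Step 2, $\limsup_T\Av_TF(S)\le2Q$, and the last term of \eqref{confine} tends to zero. With \eqref{Gamma} we conclude that
\[
\liminf_{T\to\infty}\Av_T|r|\ge\frac{\E\Gamma}{432\,Q}\ge\frac{\varsigma^2}{432\,\theta Q}.
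\]
The last quantity is at most $\varsigma\le U^2$. Lemma \ref{L:cost} now gives
\[
\liminf_{T\to\infty}\E\eT\ge\frac{1}{6Uh}\Big(\frac{\varsigma^2}{432\,\theta Q}\Big)^2 ,
\]
and $\theta Q\le3\big(\varsigma+\theta h(U+\Lambda)\big)$.
\end{proof}

\subsection{Wiener noise}
\begin{proof}[Proof of Theorem \ref{T:wiener}]
Brownian scaling gives $\E|\int_0^TVY\,dt|=\kappa T^2$, and $\kappa\le\sigma^2/4$ because $|V||Y|\le|X|^2/2$. If $\kappa=0$, then by continuity $V_tY_t=0$ for all $t$, almost surely. For a Gaussian vector this forces $V\equiv0$ or $Y\equiv0$. So $\kappa>0$.

Apply Lemma \ref{L:upper} with $\theta=0$, $m=0$ and $A=\nu/h$. We have $\alpha\le A+|X|$ and $\E|X_t|^3\le\sqrt3\,(\sigma^2t)^{3/2}$. Therefore
\[
\E\,\cE(T)+\frac{hT}{2}\,\E\eT\le\frac{73}{70}\cdot\frac{2\sqrt3}{5}\,\sigma^3T^{5/2}+O(T^2).
\]
The upper bound follows, since $\frac{73}{35}\cdot\frac{2\sqrt3}{5}<\frac32$.

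For the lower bound, take $T$ large and $a=\sigma\sqrt T$. Then $ah\ge2\nu$ and $\Av_TV^2\le a^2$. By the last display and \eqref{storage}, $\E|M_T|=O(T^{5/4})$. So \eqref{balance} gives $\Av_T|r|\ge\kappa T-O(T^{1/4})$. Since $\kappa T\le a^2$, Lemma \ref{L:cost} yields
\[
h\,\E\eT\ge(1-o(1))\,\frac{\kappa^2T^2}{6\sigma\sqrt T}.\qedhere
\]
\end{proof}

\section{Noise that varies along the wall}

\begin{proof}[Proof of Theorem \ref{T:general}]
Let $\ell=\nu/G$. For small $\nu$, each point within distance $\ell$ of $\partial\cO$ has a unique representation $x=p-s\,n(p)$ with $p\in\partial\cO$ and $0\le s\le\ell$. We have $dx=j\,ds\,dS(p)$, where
\begin{equation}\label{geom}
\tfrac12\le j\le2,\qquad |j-1|+|K(x)-K(p)|\le C_\cO\,\ell .
\end{equation}
Put $\chi=\min\{1,\operatorname{dist}(x,\partial\cO)/\ell\}$ and $\varphi=\chi K$. The flow of $K$ consists of isometries of $\cO$, so $K\cdot\nabla\chi=0$ and $\nabla K$ is antisymmetric. In particular $\varphi$ is divergence free. It is also Lipschitz and vanishes on $\partial\cO$, so it is an admissible test field.

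Since $\varphi\in H^1_0$ and $\nabla\cdot u=0$, we have $\int\partial_iu_k\,\partial_k\varphi_i=0$. We may therefore replace $\nabla u$ by $\nabla u+\nabla u^\top$ in \eqref{weak}. Every term containing $\nabla K$ then drops out, and
\[
\frac{d}{dt}\int_\cO u\cdot\varphi=\int_\cO(u\cdot K)(u\cdot\nabla\chi)-\nu\int_\cO K\cdot(\nabla u+\nabla u^\top)\nabla\chi .
\]
Here $\nabla\chi=-n(p)/\ell$ in the layer and $\nabla\chi=0$ elsewhere.

Let $\mathcal H(t)=\nu|\partial\cO|^{-1}\int_\cO|\nabla u|^2$ and $\gamma(t)^2=[|g|^2]$. Integrating along normals gives, for $0\le s\le\ell$,
\[
\big[\,|u(p-sn)-g(p)|^2\,\big]\le\frac{2\ell\,\mathcal H}{\nu}=\frac{2\mathcal H}{G}.
\]
We insert $u=g+(u-g)$ in the first integral, and apply the Cauchy--Schwarz inequality to the second. With \eqref{geom} this gives
\begin{gather*}
\frac{1}{|\partial\cO|}\frac{d}{dt}\int_\cO u\cdot\varphi=-\big[(g\cdot n)(g\cdot K)\big]+r,\\
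|r|\le C_\cO\,\ell\,\gamma^2+C\Big(\gamma\sqrt{\frac{\mathcal H}{G}}+\frac{\mathcal H}{G}+\sqrt{G\mathcal H}\Big).
\end{gather*}

Let $H=\liminf_T\frac1T\int_0^T\mathcal H\,dt$. We may assume that $H$ is finite, and we let $T\to\infty$ along a sequence that attains it. Integrate the identity over $[0,t]$, average over $t\in[T-1,T]$, and divide by $T$. Friedrichs' inequality
\[
\|u\|_{L^2(\cO)}\le C_\cO\big(\|\nabla u\|_{L^2(\cO)}+\|g\|_{L^2(\partial\cO)}\big)
\]
shows that $\int_{T-1}^T|\int_\cO u\cdot\varphi|\,dt=O(\sqrt T)$, so the left side tends to zero. In the limit,
\[
|\tau_K|\le C_\cO\,\nu G+C\big(\sqrt{GH}+H/G\big).
\]
Choose $\nu_0$ so small that also $C_\cO\nu_0G\le|\tau_K|/2$. Then $H\ge c\min\{\tau_K^2/G,\ G|\tau_K|\}$. The minimum is $\tau_K^2/G$, because $|\tau_K|\le G^2$.

Finally, let $\cO$ be the unit ball and $K=e_3\times x$. On smooth time-independent data with zero net flux, $\tau_K$ is a continuous quadratic form. It does not vanish at $g=x_1(n+K)$, where it equals $[x_1^2|K|^2]>0$. The set where it is nonzero is therefore open and dense.
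\end{proof}

\section{Conclusion and Commentary}

For generic Ornstein--Uhlenbeck noise at the boundary, the Kolmogorov dissipation law holds from both sides for every solution of the unforced Navier--Stokes equations. The lower bound uses neither an exact solution nor a stability property. It therefore covers unstable and turbulent regimes, and boundary data for which no laminar solution is known. The results have the following limits.

\begin{enumerate}
\item The walls are permeable. For the impermeable walls of \cite{FJP}, a viscosity-independent lower bound for all solutions is false, by Remark \ref{R:nec}. We do not decide whether some solutions there satisfy one.
\item As in \cite{DC92}, $U$ is the velocity scale of the boundary data. We do not bound the kinetic energy uniformly in $\nu$. The dissipation we detect lies in the wall layers, and we make no claim about a cascade in the bulk.
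\item When $\tau=0$, the long-time bound depends on the bulk velocity $\Lambda$. We have not excluded solutions for which $\Lambda\to\infty$ as $\nu\to0$.
\item When the normal velocity varies along the wall, we prove only the lower bound. A lifting of such data has strain in the interior, which the argument of Section 4 cannot absorb.
\end{enumerate}

\section{Appendix}

We recall the standard construction of martingale solutions. The estimates above do not depend on it. Let $u(0)=v_0+V_0e_3$, where $v_0\in L^2$ is periodic and divergence free with zero normal trace.

With $R=0$, equation \eqref{qeq} is a linear coercive equation for $q$ with additive noise. After stopping when $|X|$ becomes large, it has a unique solution for any initial value in $L^2$, by \cite{KR}. This produces the parallel solutions. Let $\bar u^0$ be the one starting from zero. Then $v=u-(\bar u^0,V)$ must vanish on the walls and solve
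\[
\partial_tv+\big((\bar u^0,V)+v\big)\cdot\nabla v+v_3\,\partial_3(\bar u^0,0)-\nu\Delta v+\nabla p=0,\qquad v(0)=v_0 .
\]
This equation contains no stochastic integral.

Take Galerkin approximations $v_n$ in a basis of Stokes eigenfunctions, each of which is either horizontally constant or of horizontal mean zero. They are adapted, and they satisfy \eqref{EI} with equality. As in \eqref{RL2},
\[
\frac12\frac{d}{dt}\|v_n\|^2+\nu\|\nabla v_n\|^2\le\|\partial_3\bar u^0\|\,\|v_n\|^{3/2}\|\nabla v_n\|^{1/2}.
\]
Young's and Gr\"onwall's inequalities bound $v_n$ in $L^\infty_{\rm loc}(L^2)\cap L^2_{\rm loc}(H^1)$, path by path and uniformly in $n$.

The compactness method of \cite{FG}, applied to the laws of $(W,X,\bar u^0,v_n)$, gives a limit that satisfies (a) and (b). Along the convergent subsequence, $R_n\to R$ strongly in $L^2_{\rm loc}(L^2)$ by interpolation, while $\partial_3\bar u_n$ converges weakly. So (c) passes to the limit by lower semicontinuity.

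\end{document}
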